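\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\HD}{H_{\mathcal{D}}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\vol}{\mathcal{V}}
\newcommand{\ron}{\mathcal{N}}
\newcommand{\tame}{\mathcal{S}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Local B-model and the Borel Regulator}
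\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the values of the K\"ahler potential of the local B-model at algebraic points. For a tempered mirror curve, we show that this value depends, modulo Borel regulators of $K_5$, only on the curve and its symbol in $K_2$. This is the first case of a theorem in all dimensions: an $n$-dimensional $K_2$-Lagrangian in a symplectic torus over a number field $k$ has an invariant in $K_{2n+3}(k)\otimes\Q$, whose regulator is the Monge--Amp\`ere energy of its volume function. In particular, the volume under the Ronkin function of the A-polynomial of any knot is a rational multiple of $\zeta(3)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Local B-model and its K\"ahler potential}
Let $F(x,y)$ be a Laurent polynomial with a $2$-dimensional Newton polyhedron $\Delta$, and let $C^\circ\subset\T^2$ be its zero locus. Konishi and Minabe \cite{KM} formulated the local B-model in terms of the mixed Hodge structure on $H^2(\T^2,C^\circ)$. From it they obtained a Yukawa coupling and a Hermitian metric, and they proposed a holomorphic anomaly equation. The anomaly equation for toric Calabi--Yau threefolds has since been established by means of the topological recursion \cite{EMO,FLZ}.

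This paper concerns another question raised by the Hodge theoretic formulation: what kind of numbers does the local B-model produce? For the mirror map the answer is known. The cohomology $H^2(\T^2,C^\circ)$ is the extension defined by the symbol $\{x,y\}\in K_2(C^\circ)$, and the mirror map is a regulator of this symbol \cite{RV,DK}. The prepotential and the K\"ahler potential lie one weight higher. They are not solutions of the Picard--Fuchs system of $H^2(\T^2,C^\circ)$, and the variation of mixed Hodge structures determines them only up to constants of integration.

We call $F$ \emph{tempered} if all roots of its edge polynomials are roots of unity \cite{RV}. We then scale $F$ so that its coefficients at the vertices have absolute value one, and define its \emph{volume} by
\begin{equation}\label{eq:volume}
\vol(F)=\int_{\R^2}\big(\ron_F(u)-h_\Delta(u)\big)\,du\,.
\end{equation}
Here $h_\Delta(u)=\max_{m\in\Delta}m\cdot u$, and the Ronkin function $\ron_F(u)$ is the mean of $\log|F|$ over the torus $\{(\log|x|,\log|y|)=u\}$. As we shall see, $\vol$ is a global K\"ahler potential for the metric of \cite{KM} (Proposition \ref{prop:potential}). For a toric del Pezzo surface $S$ with genus zero local Gromov--Witten potential $\mathcal{F}(\tau)$, its expansion at the large radius limit is
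\begin{equation}\label{eq:GW}
\vol=\frac12\re\Big(\re(\tau)\,\mathcal{F}'(\tau)-\mathcal{F}(\tau)\Big)+\frac{\chi(S)}4\zeta(3)
\end{equation}
(Proposition \ref{prop:GW}).

\subsection{Volume and $K_5$}
Our result for the local B-model is as follows (Corollary \ref{cor:curves}). Let $F$ be tempered and defined over a number field $k$.
\begin{enumerate}
\item[(i)] Modulo Borel regulators of $K_5(k)\otimes\Q$, the number $\vol(F)$ depends only on the abstract curve and the class $\{x,y\}$ in its $K_2$.
\item[(ii)] If $\{x,y\}$ is torsion, then $\vol(F)$ itself is such a regulator. For $k=\Q$ it is a rational multiple of $\zeta(3)$.
\end{enumerate}
There is no restriction on $\Delta$, on the genus, or on the singularities of the curve. The hypothesis of (ii) holds whenever all components of the curve are rational, so it holds at the maximal conifold points. It also holds for the A-polynomials of knots.

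\subsection{Higher dimensions}
We deduce (i) and (ii) from a theorem on subvarieties of the symplectic torus $\T^{2n}$. An $n$-dimensional subvariety $L$ is a \emph{$K_2$-Lagrangian} if $\sum_j\{x_j,y_j\}$ is torsion in $K_2$ of its function field. It then carries a \emph{volume function} $V$, defined by
$$dV=\sum_{j=1}^n\big(\log|x_j|\,d\arg y_j-\log|y_j|\,d\arg x_j\big)\,.$$
The main result of this paper (Theorem \ref{thm:main}) implies that, if $n\geq1$ and $L$ is defined over a number field $k$, there is a unique $\kappa(L)\in K_{2n+3}(k)\otimes\Q$ such that
\begin{equation}\label{eq:intro}
2\int_{L_\sigma}V\,(-i\partial\bar\partial V)^n=\pi^n\,r_\sigma(\kappa(L))
\end{equation}
for all embeddings $\sigma:k\to\C$, where $r_\sigma$ is the regulator. For each $n$, these invariants span $K_{2n+3}\otimes\Q$ of every cyclotomic field (Theorem \ref{thm:cyclotomic}).

The case $n=0$ of \eqref{eq:intro} would say that a hyperbolic volume is the regulator of a class in $K_3$. This is the theory of the Bloch invariant \cite{NY}. Thus the Bloch invariant and the K\"ahler potential of the local B-model are the first two members of one sequence. The deformation variety of a $3$-manifold with $n$ cusps gives an example of the $n$-th member (Corollary \ref{cor:manifolds}).

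\begin{remark}
The integral \eqref{eq:volume} is the volume of a melted crystal. Cerf and Kenyon \cite{CK} computed it for a line. Ooguri and Yamazaki \cite{OY} related it to the genus zero free energy. Cherkis \cite{Ch} conjectured its relation to the K\"ahler potential of monopole walls, and an asymptotic form was proved in \cite{CC}. The closest earlier work is that of Zahabi \cite{Z}. On the real moduli of local $\mathbb{P}^2$ and diagonal local $\mathbb{F}_0$, he identified $2\vol$ with the Legendre transform of the prepotential and found the conifold values $9\zeta(3)/4$ and $7\zeta(3)/2$. The formulas of \S\ref{sec:potential} should be regarded as general versions of these results. The new point of this paper is Theorem \ref{thm:main}.

Volume functions were studied in weight two, in connection with the Mahler measure, in \cite{BRV,GM}. Goncharov \cite{Gon} obtained classes in the odd $K$-groups in a different way, from hyperbolic manifolds of higher dimension. Powers of a $K_2$-class also appear in the cluster polylogarithms of Goncharov and Rudenko \cite{GR}.
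\end{remark}

\begin{remark}
Our results are about genus zero and about tempered polynomials. We prove nothing on the higher genus amplitudes. We also do not know whether the classes $\kappa(L)$ span $K_{2n+3}(k)\otimes\Q$ for every number field $k$.
\end{remark}

\subsection{Plan of the paper}
The facts we need on regulators are collected in \S\ref{sec:prelim}. In \S\ref{sec:tempered} we define the energy of a tempered map, and we enlarge the torus so that a finite cover of the map has compact image. The main theorem is proved in \S\ref{sec:main}. The class $\kappa$ is a secondary class. It arises because the $(n+1)$-st power of $\sum_j\{x_j,y_j\}$ vanishes on the enlarged torus, while the first power vanishes on $L$. In \S\ref{sec:potential} we return to the local B-model, and \S\ref{sec:examples} contains examples. The singular differential forms used to compute the regulator are treated in Appendix \ref{sec:tame}.

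\subsection{Notations}
We write $i=\sqrt{-1}$, and $\T^r$ is the split torus of dimension $r$. All fields are subfields of $\C$. The group of $\ell$-th roots of unity is $\boldsymbol{\mu}_\ell$. The Bloch--Wigner dilogarithm is $D(z)$, so that $dD=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$. Throughout, $n\geq1$.

\section{Preliminaries on regulators}\label{sec:prelim}
For a smooth variety $W$ over $k$, let $\HM^p(W,j)$ be the motivic cohomology with coefficients in $\Q(j)$ \cite{MVW}. It is $\mathbb{A}^1$-invariant, has Gysin sequences, and satisfies
$$\HM^p(W\times\T^1,j)=\HM^p(W,j)\oplus\HM^{p-1}(W,j-1)\,.$$
For irreducible $W$, the group $\HM^2(W,2)$ is the subspace of $K_2(k(W))\otimes\Q$ on which the tame symbols along all prime divisors of $W$ vanish. For a morphism $Z\to Y$ of smooth varieties, $\HM^p(Y,Z;j)$ denotes the cohomology of the cone. It is a module over the cohomology of $Y$, and we write $\delta$ for the connecting map of the long exact sequence.

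Let $\HD^p(W,j)$ be the analytic Deligne cohomology of a complex manifold with coefficients in $\R(j)$. It equals $H^{p-1}(W,\C/\R(j))$ for $p<j$, and there is an exact sequence
\begin{equation}\label{eq:deligne}
0\to H^1(W,\C/\R(2))\to\HD^2(W,2)\to H^0(W,\Omega_W^2)\,.
\end{equation}
Each embedding $\sigma:k\to\C$ gives Beilinson's regulator $\reg_\sigma:\HM^p(W,j)\to\HD^p(W_\sigma,j)$ \cite{Bei}. It is induced by a morphism of ring spectra \cite{HS,BNT}. Hence it is defined on the relative groups and commutes with $\delta$ and with products. For $W$ projective of dimension $n$, it takes the push-forward
$$\Tr:\HM^{2n+1}(W,2n+2)\to\HM^1(k,n+2)$$
to the map $(2\pi i)^{-n}\int_{W_\sigma}$.

Now let $k$ be a number field. We use the following results of Borel \cite{Bo1,Bo2}; see \cite{Bu} for the comparison of the two regulators. One has
\begin{equation}\label{eq:borel}
\HM^p(k,j)=0\qquad(p\geq2)\,.
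\end{equation}
For $j\geq2$ one has $\HM^1(k,j)=K_{2j-1}(k)\otimes\Q$. On this group we write $\reg_\sigma=i^{j-1}r_\sigma$ in $\C/\R(j)$, with $r_\sigma$ real valued. The map $(r_\sigma)_\sigma$ is injective. For $k=\Q$ its image is $\Q\,\zeta(j)$ if $j$ is odd and zero if $j$ is even.

Finally we recall how to compute with forms \cite[\S\S2,3]{EV}. Let $j$ be even. Suppose $A$ is a closed holomorphic $j$-form and $\alpha$ is a real $(j-1)$-form with $d\alpha=\im A$. The pair defines a class $(A,\alpha)\in\HD^j(W,j)$, and the product of two such classes is
\begin{equation}\label{eq:product}
(A,\alpha)\cup(B,\beta)=(A\wedge B,\ \alpha\wedge\re B+\re A\wedge\beta)\,.
\end{equation}
This formula is natural at the level of complexes, so it also computes products on cones. The regulator of $\{x,y\}$ is
$$(d\log x\wedge d\log y,\ \log|x|\,d\arg y-\log|y|\,d\arg x)\,.$$
By Lemma \ref{lem:tame}, the real forms here may be taken to be \emph{tame} along a normal crossing divisor instead of smooth.

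\section{Tempered maps and their energy}\label{sec:tempered}
\subsection{Forms on the torus}
Let $\T=\T^{2n}$ have coordinates $x_1,y_1,\ldots,x_n,y_n$, and let $\langle\ ,\ \rangle$ be the standard symplectic form on its cocharacter lattice. Put
\begin{gather*}
\Xi=\sum_j\{x_j,y_j\}\in\HM^2(\T,2)\,,\qquad \Omega=\sum_jd\log x_j\wedge d\log y_j\,,\\
\eta=\sum_j\big(\log|x_j|\,d\arg y_j-\log|y_j|\,d\arg x_j\big)\,,\\
\lambda=\sum_j\big(\log|x_j|\,d\log|y_j|-\log|y_j|\,d\log|x_j|\big)\,,\\
\mu=\sum_jd\log|x_j|\wedge d\log|y_j|\,,\qquad\nu=\sum_jd\arg x_j\wedge d\arg y_j\,.
\end{gather*}
All of these are invariant under $\mathrm{Sp}(2n,\Z)$. We have $d\eta=\im\Omega$, $d\lambda=2\mu$ and $\re\Omega=\mu-\nu$. The form $\lambda+i\eta$ has type $(1,0)$.

\begin{definition}
Let $X$ be an irreducible smooth projective variety of dimension $n$ over $k$. A rational map $t:X\dashrightarrow\T$ is \emph{tempered} if its symbol $t^*\Xi\in K_2(k(X))\otimes\Q$ belongs to $\HM^2(X,2)$. It is \emph{exact} if $t^*\Xi=0$. For $k=\C$, the \emph{energy} of a tempered map is
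$$\en(t)=\int_Xt^*(\lambda\wedge\eta\wedge\mu^{n-1})\,.$$
For disconnected $X$ we add the energies of the components.
\end{definition}

The convergence will be shown in Corollary \ref{cor:energy}. If $t$ is tempered, then $t^*\Omega$ is a holomorphic form on $X$ with exact imaginary part. Hence
\begin{equation}\label{eq:lagrangian}
t^*\Omega=0\,.
\end{equation}
Composition with a generically finite dominant map preserves temperedness and multiplies $\en$ by the degree. For the $e$-th power in the group $\T$ we have $\en(t^e)=e^{2n+2}\en(t)$.

\begin{lemma}\label{lem:psi}
Let $P_n=\sum_{a+b=n}\Omega^a\overline\Omega{}^b$. There are a real polynomial $\psi$ in $\lambda,\eta,\mu,\nu,d\eta$ and a nonzero rational number $c_n$ such that $d\psi=\eta\wedge P_n$ and
$$t^*\psi=c_n\,t^*(\lambda\wedge\eta\wedge\mu^{n-1})$$
for every tempered $t$. For $n=1$ we have $\psi=\frac23\lambda\wedge\eta$.
\end{lemma}
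\begin{proof}
The form $\eta\wedge P_n$ is closed, since its differential is $\im(\Omega^{n+1})=0$. Write $P_n=\sum p_{abc}\,\mu^a\nu^b(d\eta)^c$. Let $v$ be the Euler field which scales all $\log|x_j|$, $\log|y_j|$ and fixes the arguments. The forms $\eta,d\eta,\mu,\nu$ have weights $1,1,2,0$ for $v$, and their contractions with $v$ are $0,\eta,\lambda,0$. Each homogeneous part of a closed form is closed. So Cartan's formula gives the primitive
$$\psi=\lambda\wedge\eta\wedge\sum\frac{a\,p_{abc}}{1+2a+c}\,\mu^{a-1}\nu^b(d\eta)^c\,.$$
By \eqref{eq:lagrangian} we have $t^*d\eta=0$ and $t^*\nu=t^*\mu$. The terms of $P_n$ with $c=0$ add up to $(n+1)(\mu-\nu)^n$. Therefore
$$c_n=(n+1)\sum_a(-1)^{n-a}\binom na\frac a{2a+1}=(-1)^{n+1}\frac{n+1}2\int_0^1(1-s^2)^n\,ds\neq0\,.\qedhere$$
\end{proof}

\subsection{A partial compactification of the torus}
Call a smooth fan $\Sigma$ for $\T$ \emph{isotropic} if $\langle\ ,\ \rangle$ vanishes on each of its cones. Let $\mathbb{P}_\Sigma$ be the toric variety. For a ray $\rho$ with primitive generator $v_\rho$, let $\mathbb{D}_\rho$ be its divisor and $\chi_\rho$ the character $\langle v_\rho,\cdot\,\rangle$.

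The generators of a cone with rays $\rho_1,\ldots,\rho_r$ extend to a symplectic basis of the lattice. So there are symplectic coordinates in which $\mathbb{D}_{\rho_j}=\{x_j=0\}$ and $\chi_{\rho_j}=y_j$ for $j\leq r$. We call them \emph{adapted} to the cone.

Fix $m\geq1$. To the coordinate ring of each affine chart we adjoin
$$w_j=(y_j^m-1)/x_j\qquad(1\leq j\leq r)\,.$$
Since $x_j$ is unique up to a unit, the new charts glue to a variety $Y(\Sigma,m)\supset\T$. This is a construction familiar from cluster varieties \cite{GHK}. Each chart is the product of $\T^{2n-2r}$ and $r$ copies of the smooth surface $\{xw=y^m-1,\ y\neq0\}$. The complement of $\T$ is a simple normal crossing divisor $E=\bigcup E_\rho$. The stratum belonging to an $r$-dimensional cone has codimension $r$ and is isomorphic to
\begin{equation}\label{eq:strata}
\boldsymbol{\mu}_m^r\times\mathbb{A}^r\times\T^{2n-2r}\,.
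\end{equation}

\begin{lemma}\label{lem:Y}
Let $Y=Y(\Sigma,m)$.\\
1. The form $\Omega$ is holomorphic on $Y$, and $\lambda,\eta,\mu,\nu$ are tame along $E$.\\
2. We have $\Xi\in\HM^2(Y,2)$, and its regulator is $(\Omega,\eta)$.\\
3. Over a number field, $\Xi^{n+1}=0$ on $Y$.
\end{lemma}
\begin{proof}
1. Use adapted coordinates. Near a point with $x_j=0$, the function $\log y_j$ is the sum of an imaginary constant and $\frac1m\log(1+x_jw_j)$. The latter is divisible by $x_j$. The assertion now follows from Definition \ref{def:tame}.

2. The tame symbol of $\Xi$ along $E_\rho$ is $\chi_\rho^{\pm1}$, which is a root of unity there. The two Deligne classes agree on $\T$. Restriction from $\HD^2(Y,2)$ to $\T$ is injective, by \eqref{eq:deligne} and the injectivity of $H^1(Y)\to H^1(\T)$.

3. The motivic cohomology of \eqref{eq:strata} in degree $2n+2-2r$ is a sum of motivic cohomology groups of number fields in degrees at least two. It vanishes by \eqref{eq:borel}. The Gysin sequences then give $\HM^{2n+2}(Y,2n+2)=0$.
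\end{proof}

\subsection{Extension of tempered maps}
\begin{lemma}\label{lem:fan}
Let $t:X\dashrightarrow\T$ be tempered. There are an isotropic fan $\Sigma$ and an integer $\ell\geq1$ with the following properties. The closure $\overline L$ of the image of $t$ in $\mathbb{P}_\Sigma$ is complete, and $\chi_\rho^\ell=1$ at every point of $\overline L\cap\mathbb{D}_\rho$, for each ray $\rho$.
\end{lemma}
\begin{proof}
Choose a smooth fan whose support is the tropicalization of the image. (The geometric components of the image are conjugate, so they have the same tropicalization.) Then $\overline L$ is complete, and its intersection with the orbit of any $r$-dimensional cone is nonempty and of pure codimension $r$ in $\overline L$; see \cite{Te} and \cite[Proposition 6.4.7]{MS}. After blowing up $X$, we may assume that $t:X\to\overline L$ is a morphism.

Let $W$ be a component of $\overline L\cap\mathbb{D}_\rho$. It has codimension one in $\overline L$, so its generic point lies in the orbit of $\rho$. Some prime divisor of $X$ dominates $W$. Along it the vector of orders of $t$ is $cv_\rho$ with $c>0$, and the tame symbol of $t^*\Xi$ is $\pm\chi_\rho^{\pm c}$. Hence $\chi_\rho$ is a root of unity on $W$. Let $\ell$ be a common multiple of the orders of all these roots of unity.

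Suppose that $\rho,\rho'$ span a cone and $\langle v_\rho,v_{\rho'}\rangle\neq0$. One of $\chi_\rho^{\pm1}$ is regular on the chart of this cone and vanishes on its closed orbit. Its $\ell$-th power equals $1$ on $\overline L\cap\mathbb{D}_\rho$, which meets that orbit. This is a contradiction, so $\Sigma$ is isotropic.
\end{proof}

Let $t,t':X\dashrightarrow\T$ be two tempered maps. Choose $\Sigma,\Sigma'$ and a common $\ell$ as in the lemma. Blow up $X$ so that $\mathbf{t}=(t,t'):X\to\mathbb{P}_\Sigma\times\mathbb{P}_{\Sigma'}$ is a morphism, and put
$$e=\ell+1\,.$$
By the Nullstellensatz there is an integer $q$, prime to $e$, such that
\begin{equation}\label{eq:q}
\mathbf{t}^*\big((y_j^\ell-1)^q/x_j^e\big)\ \text{ is regular}
\end{equation}
over every chart of the product, for each of its boundary coordinates $x_j$. Set
$$Y=Y(\Sigma,\ell q)\times Y(\Sigma',\ell q)\,.$$
Pull back the $q$-th power map of $\T\times\T$ by $\mathbf{t}$, and let $\tilde X\to X$ be a smooth projective model of the whole resulting cover. It has degree $q^{4n}$ and carries a rational map $\mathbf{s}=(s,s')$ with $\mathbf{s}^q=\mathbf{t}$. We arrange that the preimage of the toric boundary has simple normal crossings.

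\begin{proposition}\label{prop:extension}
1. The maps $\mathbf{s}$ and $\mathbf{s}^e$ extend to morphisms $f_1,f_e:\tilde X\to Y$.\\
2. Over $\C$, we have $f_{e*}[\tilde X]=e^nf_{1*}[\tilde X]$ in $H_{2n}(Y,\Q)$.
\end{proposition}
\begin{proof}
1. A rational function on $\tilde X$ is regular wherever its $q$-th power is. Work over a chart and let $c\in\{1,e\}$. The $q$-th powers of the toric coordinates of $\mathbf{s}^c$ are those of $\mathbf{t}^c$. The $q$-th power of $w_j(\mathbf{s}^c)$ is $\mathbf{t}^*((y_j^{\ell c}-1)^q/x_j^c)$, which is regular by \eqref{eq:q}.

2. Let $z=f_{e*}[\tilde X]-e^nf_{1*}[\tilde X]$. It defines a morphism of mixed Hodge structures $H^{2n}(Y)\to\Q(-n)$. By strictness, it is enough to show that $z$ vanishes on $W_{2n}H^{2n}(Y)$.

Let $Y^\circ$ be the union of the strata of codimension less than $n$. By \eqref{eq:strata}, a stratum $B$ of codimension $r$ has $H^{2n-2r}(B)(-r)$ pure of weight $4n-2r$. The Gysin sequences give $W_{2n}H^{2n}(Y^\circ)=0$. Hence $W_{2n}H^{2n}(Y)$ is spanned by the classes of the closures of the components of the strata of codimension $n$.

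The group $G$ of $q$-torsion points of $\T\times\T$ acts on $Y$, and it acts birationally on $\tilde X$. The cycle $f_{1*}[\tilde X]$ is $G$-invariant. So is $f_{e*}[\tilde X]$, because $e$ is prime to $q$. It therefore suffices to test $z$ on sums over $G$-orbits.

For a ray $\rho$ of $\Sigma\times\Sigma'$ and $\zeta\in\boldsymbol{\mu}_\ell$, let $E_{\rho,\zeta}$ be the open and closed part of $E_\rho$ on which $\chi_\rho^q=\zeta$. The orbit sums are the transverse intersections $E_{\rho_1,\zeta_1}\cap\cdots\cap E_{\rho_n,\zeta_n}$. Since $x_j(\mathbf{s}^e)=x_j(\mathbf{s})^e$, we have $f_e^*E_\rho=e\,f_1^*E_\rho$. On the support of this divisor $\chi_\rho(\mathbf{t})^\ell=1$, so
$$\chi_\rho(\mathbf{s}^e)^q=\chi_\rho(\mathbf{t})^e=\chi_\rho(\mathbf{t})=\chi_\rho(\mathbf{s})^q\,.$$
Thus $f_e^*E_{\rho,\zeta}=e\,f_1^*E_{\rho,\zeta}$. The intersection numbers of $n$ such divisors differ by the factor $e^n$, and so $z=0$.
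\end{proof}

\begin{corollary}\label{cor:energy}
The energy of a tempered map converges absolutely. If $t$ is exact and $dV=t^*\eta$, then
\begin{equation}\label{eq:MA}
\en(t)=2\int_XV\,t^*\mu^n=2\int_XV\,(-i\partial\bar\partial V)^n\,.
\end{equation}
\end{corollary}
\begin{proof}
Take $t'=1$. The pull-backs of $\lambda,\eta,\mu$ to $\tilde X$ are tame, so the integral converges by Lemma \ref{lem:tame}. If $t$ is exact, then $t^*\eta$ is an exact form because the regulator of $t^*\Xi$ vanishes. Its primitive $V$ is tame on $\tilde X$ by Lemma \ref{lem:tame}-2. Stokes' formula for $V\,t^*(\lambda\wedge\mu^{n-1})$ gives the first equality. The second follows from $2i\,\partial V=t^*(\lambda+i\eta)$.
\end{proof}

\section{Energy and the Borel regulator}\label{sec:main}
\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $X$ be an irreducible smooth projective variety of dimension $n\geq1$ over a number field $k$. Let $t,t':X\dashrightarrow\T^{2n}$ be tempered maps with $t^*\Xi=t'^*\Xi$. Then there is a unique $\kappa(t,t')\in K_{2n+3}(k)\otimes\Q$ such that
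$$\en(t_\sigma)-\en(t'_\sigma)=\pi^n\,r_\sigma(\kappa(t,t'))$$
for every embedding $\sigma:k\to\C$. In particular, if $t$ is exact, then $\en(t_\sigma)=\pi^nr_\sigma(\kappa(t))$ with $\kappa(t)=\kappa(t,1)$.
\end{theorem}

Together with \eqref{eq:MA}, this gives \eqref{eq:intro}. The uniqueness is Borel's theorem. We construct the class in \S\ref{sec:class} and compute its regulator in \S\ref{sec:regulator}.

\subsection{Construction of the class}\label{sec:class}
Take $Y$, $\tilde X$, $f_1$, $f_e$ as in Proposition \ref{prop:extension}. They are defined over $k$. Put
$$Z=\tilde X\sqcup\tilde X\,,\qquad f=f_1\sqcup f_e:Z\to Y\,.$$
Objects pulled back from the second factor of $Y$ carry a prime.

At the generic points of $\tilde X$ we have $s^*\Xi=q^{-2}t^*\Xi=s'^*\Xi$, and likewise for the $e$-th powers. So $f^*(\Xi-\Xi')=0$ in $\HM^2(Z,2)$. Choose a lift $\gamma\in\HM^2(Y,Z;2)$ of $\Xi-\Xi'$, and let
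$$\Theta=\sum_{a+b=n}\Xi^a\,\Xi'^b\,.$$
The image of $\gamma\cup\Theta$ in $\HM^{2n+2}(Y,2n+2)$ is $\Xi^{n+1}-\Xi'^{n+1}$, which vanishes by Lemma \ref{lem:Y}-3. Hence
$$\gamma\cup\Theta=\delta(b)\quad\text{for some}\quad b=(b_1,b_e)\in\HM^{2n+1}(Z,2n+2)\,.$$
The class $b$ is determined only modulo classes from $Y$. To remove this ambiguity we take the combination
$$\kappa_0=\Tr(b_e)-e^n\Tr(b_1)\in K_{2n+3}(k)\otimes\Q\,.$$

\subsection{Computation of the regulator}\label{sec:regulator}
Fix $\sigma$ and omit it from the notation. By Lemma \ref{lem:Y}-2, the class $\reg\gamma$ is represented by $(\Omega-\Omega',\eta-\eta')$ on $Y$ together with a tame function $U$ on $Z$ such that $dU=f^*(\eta-\eta')$. Indeed, such a $U$ exists because $f^*(\eta-\eta')$ has class zero. Two lifts to the relative group differ by an element of $\HD^1(Z,2)$, that is, by a locally constant function, and this can be absorbed in $U$.

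Multiply by $\reg\Theta$ using \eqref{eq:product}. The component of the product on $Z$ is $U\,f^*\re\sum\Omega^a\Omega'^b$. It vanishes by \eqref{eq:lagrangian}, since $n\geq1$. The holomorphic component on $Y$ is $\Omega^{n+1}-\Omega'^{n+1}=0$. The remaining component has the form
$$\Phi=\eta\wedge P+\eta'\wedge P'\,,$$
where $P,P'$ are real homogeneous polynomials of degree $n$ in $\re\Omega$, $\im\Omega$, $\re\Omega'$, $\im\Omega'$. Regard these four forms as indeterminates. By induction on the number of factors in \eqref{eq:product}, we have the polynomial identity
$$\im\Omega\cdot P+\im\Omega'\cdot P'=\im(\Omega^{n+1}-\Omega'^{n+1})=\im\Omega\cdot P_n-\im\Omega'\cdot P_n'\,.$$
It follows that $P=P_n-\im\Omega'\cdot R$ and $P'=-P_n'+\im\Omega\cdot R$ for a homogeneous polynomial $R$ of degree $n-1$. By Lemma \ref{lem:psi},
$$\Phi=d\Psi\,,\qquad\Psi=\psi-\psi'+\eta\wedge\eta'\wedge R\,.$$
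The form $\Psi$ is tame on $Y$ by Lemma \ref{lem:Y}-1. Therefore $\delta(\reg b)=\pm\delta[i f^*\Psi]$, with a sign which depends only on conventions. This means that
$$\reg b=\pm[i f^*\Psi]+f^*\beta\quad\text{for some}\quad\beta\in H^{2n}(Y,\C/\R(2n+2))\,.$$
By Proposition \ref{prop:extension}-2, the class $\beta$ does not contribute to $\reg\kappa_0$.

The term $\eta\wedge\eta'\wedge R$ does not contribute either. For $n\geq2$ we have $f^*R=0$. For $n=1$ the polynomial $R$ is constant and $f^*(\eta\wedge\eta')=d(U f^*\eta')$ is exact. By Lemma \ref{lem:psi} we obtain, for $c\in\{1,e\}$,
$$\int_{\tilde X}f_c^*\Psi=c_n\big(\en(s^c)-\en(s'^c)\big)=c_n\,c^{2n+2}q^{2n-2}\big(\en(t)-\en(t')\big)\,.$$
Consequently
$$r_\sigma(\kappa_0)=\pm\frac{c_n\,(e^{2n+2}-e^n)\,q^{2n-2}}{(2\pi)^n}\,\big(\en(t_\sigma)-\en(t'_\sigma)\big)\,.$$
The numerator is a nonzero rational number, and neither it nor the sign depends on $\sigma$. So a rational multiple of $\kappa_0$ has the required property. This proves Theorem \ref{thm:main}.\qed

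\subsection{Nontriviality in every weight}
For a root of unity $\zeta$, define $t_\zeta:(\mathbb{P}^1)^n\dashrightarrow\T^{2n}$ in the coordinates $x_1,\ldots,x_n$ by
$$y_j=(1-x_j)(1-x_0)\,,\qquad x_0=\zeta x_1\cdots x_n\,.$$
Its symbol is $\sum_{j=0}^n\{x_j,1-x_j\}=0$, and its volume function is $V=\sum_{j=0}^nD(x_j)$.

We compute the energy by Fourier analysis on $\C^*$. Write $x=e^{u+i\theta}$, and let $(s,m)\in\R\times\Z$ be dual to $(u,\theta)$. We have $d\log|x|\wedge d\log|1-x|=h\,du\wedge d\theta$, where
$$h=\sum_{m\geq1}e^{-m|u|}\sin m\theta\,,\qquad D=\sum_{m\geq1}\frac{1+m|u|}{m^2}\,e^{-m|u|}\sin m\theta\,.$$
Hence
\begin{equation}\label{eq:fourier}
\hat h=\frac{-2\pi i\,m}{m^2+s^2}\,,\qquad\hat D=\frac{-4\pi i\,m}{(m^2+s^2)^2}\,.
\end{equation}
Parseval's formula gives the Dirichlet pairing
\begin{equation}\label{eq:pairing}
\int_{\mathbb{P}^1}dD(x)\wedge*dD(cx)=3\pi\,\mathcal{L}_3(c)\qquad(c\in\C^*)\,.
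\end{equation}
Here $\mathcal{L}_3$ is the single-valued trilogarithm: $\mathcal{L}_3(c)=\mathcal{L}_3(1/c)$, and
$$\mathcal{L}_3(c)=\re\big(\Li_3(c)-\log|c|\Li_2(c)+\tfrac13\log^2|c|\Li_1(c)\big)\qquad(|c|\leq1)\,.$$
For $n=1$ the energy of an exact map is $\int dV\wedge*dV$, so it can be computed from \eqref{eq:pairing}.

\begin{theorem}\label{thm:cyclotomic}
We have $\en(t_\zeta)=6\pi\big(\zeta(3)+\re\Li_3(\zeta)\big)$ for $n=1$, and
$$\en(t_\zeta)=-\frac{(2n+2)!}{(n+1)!}\Big(\frac\pi2\Big)^n\re\big(i^{n+1}\Li_{n+2}(\zeta)\big)\qquad(n\geq2)\,.$$
For every $n\geq1$ and $\ell\geq1$, the classes $\kappa(t_\zeta)$ with $\zeta\in\boldsymbol{\mu}_\ell$ span $K_{2n+3}(\Q(\boldsymbol{\mu}_\ell))\otimes\Q$.
\end{theorem}
\begin{proof}
The case $n=1$ follows from \eqref{eq:pairing}. Let $n\geq2$. Any $n$ of the functions $x_0,\ldots,x_n$ are coordinates on $\T^n$, and they all give the same Haar measure. The density of $t_\zeta^*\mu^n$ is $n!\sum_j\prod_{a\neq j}h(x_a)$. The function $h$ is integrable with integral zero. So in \eqref{eq:MA} only the terms $D(x_j)\prod_{a\neq j}h(x_a)$ survive. These $n+1$ terms have the same integral, because $D$ and $h$ are odd under $x\mapsto1/x$. By \eqref{eq:fourier},
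\begin{align*}
\en(t_\zeta)&=2(n+1)!\int D(\zeta x_1\cdots x_n)\,h(x_1)\cdots h(x_n)\\
&=-\frac{4(n+1)!\,(2\pi i)^{n+1}}{(2\pi)^2}\sum_{m\neq0}\zeta^m\int_\R\frac{m^{n+1}\,ds}{(m^2+s^2)^{n+2}}\,.
\end{align*}
Now use $\int_\R(1+s^2)^{-n-2}ds=\pi\,4^{-n-1}\binom{2n+2}{n+1}$.

Beilinson's cyclotomic elements have regulators $\re(i^{n+1}\Li_{n+2}(\sigma\zeta))$ up to a nonzero rational factor, and they span the $K$-group \cite[\S7]{Bei}. The last assertion follows from the injectivity of the regulator.
\end{proof}

\section{K\"ahler potential of the local B-model}\label{sec:potential}
In this section $n=1$, and $F=\sum a_mx^{m_1}y^{m_2}$ is a tempered polynomial, scaled as in \eqref{eq:volume}. The normalization of each component of $C^\circ$ is a tempered map. Let $\en(F)$ be the sum of their energies, counted with multiplicity.

\subsection{Energy and volume}
\begin{proposition}\label{prop:volume}
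$\en(F)=12\pi\,\vol(F)$.
\end{proposition}
\begin{proof}
Near the toric divisor of an edge, in adapted coordinates, $F$ is a monomial times $F^{\mathrm{edge}}(y)+O(x)$. So $\log|y|=O(|x|^\epsilon)$ on the curve, for some $\epsilon>0$. Thus the amoeba lies within distance $O(e^{-\epsilon|u|})$ of the rays on which $h_\Delta$ is not linear. On the complementary regions between these rays we have $\ron_F=h_\Delta$ \cite{PR}. Both functions are Lipschitz, so $\ron_F-h_\Delta$ decays exponentially.

Let $\varphi=\lambda\wedge\eta=\frac i2\alpha\wedge\overline\alpha$, where $\alpha=u_1\,d\log y-u_2\,d\log x$. With $dd^c=\frac i\pi\partial\bar\partial$, a direct calculation gives
$$dd^c\varphi=\frac3\pi\,du_1\wedge d\arg x\wedge du_2\wedge d\arg y\,.$$
Moreover $dd^ch_\Delta\wedge\varphi=0$. Indeed $dd^ch_\Delta$ is supported over the rays, and over a ray in $\{u_2=0\}$ both factors are multiples of $d\log y\wedge d\log\overline y$. Let $\varrho(u)$ be a cutoff function. The Poincar\'e--Lelong formula gives
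$$\int_{C^\circ}\varrho\,\varphi=\int_{\T^2}\log|F|\,dd^c(\varrho\,\varphi)=\int_{\T^2}(\ron_F-h_\Delta)\,dd^c(\varrho\,\varphi)\,.$$
Replace $\varrho(u)$ by $\varrho(u/M)$ and let $M\to\infty$.
\end{proof}

For example, \eqref{eq:pairing} gives $\vol(1+x+y)=\zeta(3)/4$, as in \cite{CK}.

\begin{corollary}\label{cor:curves}
Let $F,F'$ be tempered polynomials over a number field $k$.\\
1. Suppose that $\{x,y\}$ is torsion on each component of $\{F=0\}$. Then there is $\kappa\in K_5(k)\otimes\Q$ with $\vol(F^\sigma)=r_\sigma(\kappa)$ for all $\sigma$. If $k=\Q$, then $\vol(F)\in\Q\,\zeta(3)$.\\
2. Suppose that $F,F'$ are irreducible, and that a birational map over $k$ between their curves takes $\{x',y'\}$ to $c\,\{x,y\}$ in $K_2\otimes\Q$, where $c\in\Q$. Then there is $\kappa\in K_5(k)\otimes\Q$ with $\vol(F'^\sigma)-c^2\vol(F^\sigma)=r_\sigma(\kappa)$ for all $\sigma$.
\end{corollary}
\begin{proof}
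Combine Theorem \ref{thm:main} and Proposition \ref{prop:volume}. For the statement 2, write $c=a/b$ and compare the maps $(x^a,y)$ and $(x'^b,y')$.
\end{proof}

The hypothesis of the statement 1 holds if all geometric components are rational, because $\HM^2(\mathbb{P}^1,2)=0$ over a number field.

\subsection{The metric and the Yukawa coupling}
Fix the coefficients on the boundary of $\Delta$ and vary those at the interior points, keeping $F$ $\Delta$-regular in the sense of \cite{KM}. Let $C$ be the compactified curve. For an interior point $m$, the derivative $\nabla_{a_m}\omega_0$ of \cite{KM} is the holomorphic form
$$\phi_m=-\operatorname{Res}\frac{x^{m_1}y^{m_2}}F\,\Omega$$
on $C$. The form $\eta$ defines a class in $H^1(C,\R)$.

\begin{proposition}\label{prop:potential}
We have $\nabla[\eta]=\im\sum_m\phi_m\,da_m$ and
$$\frac{\partial\vol}{\partial a_m}=\frac1{8\pi}\int_C\phi_m\wedge\eta\,,\qquad\frac{\partial^2\vol}{\partial a_m\partial\overline a_{m'}}=\frac i{16\pi}\int_C\phi_m\wedge\overline\phi_{m'}\,.$$
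\end{proposition}
\begin{proof}
Let $v$ be a real vector field along $C^\circ$ which describes a variation $\dot a$. The restriction of $\iota_v\Omega$ to the curve is $\phi=\sum\dot a_m\phi_m$. Since $d\eta=\im\Omega$, the class of $\eta$ varies by $\im\phi$.

Near each puncture we may choose $v$ to fix the adapted coordinate $x$. Then $v(\log y)=O(x)$, and no boundary terms arise in Cartan's formula. By Lemma \ref{lem:psi} we have $d\varphi=3\eta\wedge\re\Omega$. So the variation of $\en$ is $\int_C\iota_vd\varphi=3\int_C\re\phi\wedge\eta$. This gives the first derivative of $\vol$. The second follows because $[\phi_m]$ is holomorphic in $a$.
\end{proof}

For reflexive $\Delta$, the proposition and \cite[Lemma 7.1]{KM} give, in the notation and sign conventions of that lemma,
$$G_{0\overline0}=-16\pi\,\theta_0\overline\theta_0\vol\,,\qquad\Big(\theta_0-\frac{\theta_0G_{0\overline0}}{G_{0\overline0}}\Big)\theta_0\vol=\frac{Y_{00;0}}{G_{0\overline0}}\,\overline\theta_0\vol\,.$$
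Thus $\vol$ determines both the metric and the Yukawa coupling $Y_{00;0}$.

\subsection{Comparison with the local A-model}
Let $S$ be a toric del Pezzo surface. Let $\Delta$ be the convex hull of the generators $m$ of its fan, and $\mathbb{D}_m$ the corresponding divisors. Take the $a_m$ with $m\neq0$ to be roots of unity and $|a_0|$ large. Let $\tau=\log a_0+O(1/a_0)$ be the mean of $\log F$ over the unit torus. Put
$$Q^\beta=\prod_{m\neq0}(a_me^{-\tau})^{\mathbb{D}_m\cdot\beta}\,,\qquad\mathcal{F}(\tau)=\frac{K_S^2}6\tau^3+\sum_{\beta\neq0}N_{0,\beta}\,Q^\beta\,,$$
where the $N_{0,\beta}$ are the genus zero local Gromov--Witten invariants. The local mirror theorem (\cite{CKYZ,CG}; see \cite[\S6.6]{KM}) implies that the periods of $\phi=\nabla_{\partial_\tau}\omega_0$ are linear combinations of $1$ and $\mathcal{F}''(\tau)$.

\begin{proposition}\label{prop:GW}
The formula \eqref{eq:GW} holds for large $|a_0|$.
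\end{proposition}
\begin{proof}
Write $\tau=\tau_1+i\tau_2$. We first show that
\begin{equation}\label{eq:asymptotic}
\vol=\frac{K_S^2}6\tau_1^3+\frac{\chi(S)}4\zeta(3)+o(1)\qquad(\tau_1\to\infty)\,.
\end{equation}
Let $H=\max(\tau_1,h_\Delta)$. The polygon $\{h_\Delta\leq1\}$ has area $K_S^2/2$, so $\int(H-h_\Delta)=K_S^2\tau_1^3/6$. The corner locus of $H$ has $\chi(S)$ vertices. At distance $\rho$ from the nearest vertex, all but two monomials of $F$ are smaller than the largest by a factor $O(e^{-\epsilon\rho})$. Off the amoeba, $\ron_F=H$. As in the proof of Proposition \ref{prop:volume}, we get $\ron_F-H=O(e^{-\epsilon\rho})$, uniformly in $a_0$. Near each vertex, $F$ converges after rescaling to a trinomial equivalent to $1+x+y$. Dominated convergence gives \eqref{eq:asymptotic}.

By the residue theorem, the period of $\phi$ on the vanishing cycle at $a_0=\infty$ is $2\pi i$. The period on a dual cycle is $\mathcal{G}''$, where $\mathcal{G}=\alpha\mathcal{F}+\alpha'\tau^2/2$ for some $\alpha,\alpha'\in\C$. By Proposition \ref{prop:potential}, the periods of $\eta$ are $2\pi(\tau_1+c)$ and $\im\mathcal{G}'+c'$, with real constants $c,c'$. Apply Riemann's bilinear relation to the formula for $d\vol$ and integrate. For a suitable orientation of the dual cycle, we get
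$$\vol=\tfrac12\re\big((\tau_1+c)\,\mathcal{G}'-\mathcal{G}\big)+(\text{an affine function of }\tau_1,\tau_2)\,.$$
Now compare with \eqref{eq:asymptotic}. The cubic terms give $\alpha=1$. The quadratic terms give
$$cK_S^2(\tau_1^2-\tau_2^2)+\re(\alpha')(\tau_1^2+\tau_2^2)=0\,,$$
so $c=\re\alpha'=0$. The imaginary part of $\alpha'$ then drops out, and the affine function is $\chi(S)\zeta(3)/4$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{$\mathbb{P}^2$ and $\mathbb{F}_0$ cases}
The conifold curve $x+y+1/(xy)=3$ is the image of a line under an isogeny of $\T^2$ of degree three. The isogeny multiplies $\lambda$ and $\eta$ by three, so $\vol=9\zeta(3)/4$.

The conifold curve $x+1/x+y+1/y=4$ is parametrized by
$$x=\frac{z(1-z)}{1+z}\,,\qquad y=-\frac{z(1+z)}{1-z}\,.$$
Here $V=2D(-z)-2D(z)$, and \eqref{eq:pairing} gives $\vol=7\zeta(3)/2$. Both values agree with \cite{Z}.

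\subsection{$\mathbb{F}_1$ case}
Let $F=a_0+x+y+1/x+1/(xy)$. The conifold points are $a_0=3\alpha-2\alpha^2$, where $\alpha^4-\alpha^3-1=0$. With $\beta=1-\alpha$ we have
$$x=\frac{\alpha(z-1)(z-\beta)}z\,,\quad y=\frac{\alpha\beta}{z(z-1)}\,,\quad V=2D(z)+D\Big(\frac z\beta\Big)+D\Big(\frac{1-z}\alpha\Big)\,.$$
We use \eqref{eq:pairing}, the identity $D(1-z)=-D(z)$, and the relation $\mathcal{L}_3(\beta)+\mathcal{L}_3(1-\beta)+\mathcal{L}_3(1-1/\beta)=\zeta(3)$. The result is
$$\vol=2\zeta(3)+\tfrac12\mathcal{L}_3(1-\alpha)-\tfrac32\mathcal{L}_3(\alpha)\,.$$
Zagier's condition \cite{Zag} for $[1-\alpha]-3[\alpha]$ to define a class in $K_5$ holds when $(1-\alpha)\alpha^3$ is a root of unity. This is the case, by the equation for $\alpha$, so we have an independent check of Theorem \ref{thm:main}. At the two real places $\vol$ is approximately $4.29$ and $0.27$. Hence this class does not come from $K_5(\Q)$.

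\subsection{Three-manifolds}
Let $M$ be an oriented $3$-manifold with $n$ torus cusps and an ideal triangulation. Its deformation variety is defined by the gluing equations for the shapes $z_a$ of the tetrahedra. It carries the hyperbolic volume $\mathrm{Vol}=\sum_aD(z_a)$.

\begin{corollary}\label{cor:manifolds}
1. Let $L$ be an $n$-dimensional component of the deformation variety, defined over a number field $k$. There is $\kappa\in K_{2n+3}(k)\otimes\Q$ such that
$$\int_{L_\sigma}\mathrm{Vol}\,(i\partial\bar\partial\,\mathrm{Vol})^n=\pi^nr_\sigma(\kappa)$$
for all $\sigma$. If $k=\Q$, the integral lies in $\Q\,\pi^n\zeta(n+2)$ for odd $n$ and vanishes for even $n$.\\
2. The A-polynomial $A_K$ of any knot $K$ satisfies $\vol(A_K)\in\Q\,\zeta(3)$.
\end{corollary}
\begin{proof}
1. The holonomies $x_j,y_j$ of the meridians and longitudes satisfy
$$\sum_jx_j\wedge y_j=\pm2\sum_az_a\wedge(1-z_a)$$
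modulo torsion, by the symplectic property of the gluing equations \cite{NZ}. So they define an exact map with $V=\pm2\,\mathrm{Vol}$. Apply Theorem \ref{thm:main} and \eqref{eq:MA}.

2. The polynomial $A_K$ is defined over $\Q$ and tempered, and the symbol is torsion on each of its components \cite{CCGLS}. Apply Corollary \ref{cor:curves}. (If the Newton polyhedron is a segment, then $\vol=0$.)
\end{proof}

\appendix
\section{Tame differential forms}\label{sec:tame}
The forms $\eta$ and $\psi$ are singular along $E$. They belong to the following subcomplex of the real analytic logarithmic forms of Navarro Aznar \cite{NA}. It computes the cohomology of the whole space, rather than that of the complement of $E$.

\begin{definition}\label{def:tame}
Let $E=\{z_1\cdots z_r=0\}$ be a normal crossing divisor in a complex manifold $W$, written in local coordinates. A form on $W\setminus E$ is \emph{tame} if it lies locally on $W$ in the algebra generated by the real analytic forms and the forms $z_jM_j$, $\overline z_jM_j$ $(j\leq r)$. Here $M_j$ is any monomial in $\log|z_j|$, $d\log z_j$ and $d\log\overline z_j$. We write $\tame^\bullet$ for the complex of sheaves of real tame forms.
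\end{definition}

\begin{lemma}\label{lem:tame}
1. Let $f:W'\to W$ be holomorphic, with $f^{-1}(E)$ contained in a normal crossing divisor. Then $f^*$ preserves tame forms. In particular, the definition is independent of the coordinates.\\
2. The complex $\tame^\bullet$ is a resolution of the constant sheaf $\R$ on $W$.\\
3. Tame forms are locally integrable, and the map from $\tame^\bullet$ to currents commutes with $d$.
\end{lemma}
\begin{proof}
1. Locally $f^*z_j$ is a unit times a monomial in the boundary coordinates $z'_a$. Only the variables of this monomial produce singular factors in $f^*M_j$, and each of them divides $f^*z_j$.

2. Expand a germ as a polynomial in the $\log|z_j|$ whose coefficients are convergent power series. Use the frame $d\log z_j,d\log\overline z_j$ $(j\leq r)$ and $dz_j,d\overline z_j$ $(j>r)$. The germ is tame exactly when every term containing $\log|z_j|$, $d\log z_j$ or $d\log\overline z_j$ is divisible by $z_j$ or $\overline z_j$.

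Let $v$ be the radial vector field in all the coordinates. Give degree one to the coordinates and their differentials, and degree zero to the logarithmic factors. The tame terms of degree zero are the constants. On the terms of degree $p>0$, the Lie derivative $L_v$ is $p$ plus a nilpotent operator which differentiates the logarithms. A given germ has bounded degree in the logarithms, so the inverse of $L_v$ preserves convergence. Thus $L_v$ is invertible on tame germs without constant term. The contraction $\iota_v$ preserves tameness, and $\iota_vL_v^{-1}$ is a contracting homotopy.

3. The coefficient of a term containing $d\log|z_j|$ or $d\arg z_j$ is divisible by $|z_j|$, and its other factors have at most logarithmic growth. This gives the integrability. It also shows that the boundary term of Stokes' formula on $\{|z_j|=\epsilon\}$ tends to zero with $\epsilon$.
\end{proof}

The real analytic forms are a quasi-isomorphic subalgebra of both $\tame^\bullet$ and the smooth forms. So $\tame^\bullet$ may replace the smooth forms in the Deligne complex of sheaves, compatibly with pull-backs and with the product \eqref{eq:product}. By the statement 3, the class of a tame form of top degree on a compact manifold is given by its integral.

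\end{document}
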